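\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mathe}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\AP}{\mathcal A\mathcal P}
\newcommand{\WT}{\mathcal W\mathcal T}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\mg}{\mathbf{g}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\uc}{\mathbb S^1}
\newcommand{\si}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\itin}{itin}

\begin{document}

\title[Cubic critical portraits with wandering gaps]
{A Short Proof of the Density of Cubic Critical Portraits with Wandering Gaps}
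\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blokh, Curry and Oversteegen proved that every non-empty open set of
cubic critical portraits yields uncountably many pairwise non-conjugate
cubic polynomials, each with a wandering branch point whose orbit meets
every non-degenerate subcontinuum of the Julia set. We give a short proof
of this theorem. We work with angle tripling itself and consider triangles
which collapse in two stages, one at each critical chord. An explicit small
displacement of the vertices and the chords postpones the first collapse.
The theorem then follows by a Baire category argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let $P$ be a complex polynomial whose Julia set $J_P$ is connected and
locally connected. A point $\xi\in J_P$ is a \emph{branch point} if
$J_P\sm\{\xi\}$ has three or more components. It is \emph{wandering} if
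its orbit is infinite and contains no critical point. The subject begins
with a consequence of Thurston's No Wandering Triangles Theorem
\cite[Theorem II.5.2]{thu}.

\begin{thm}
If $P$ is quadratic, then $J_P$ has no wandering branch points.
\end{thm}

Thurston asked what happens in higher degrees. Kiwi \cite{kiwigap} bounded
the valence of a wandering branch point by the degree, and Blokh and Levin
\cite{bl} bounded the number of grand orbits of such points. Blokh and
Oversteegen \cite{bo04,bo09} then found cubic examples. Blokh, Curry and
Oversteegen \cite{bco} showed that the critical portraits of such examples
are dense and locally uncountable, and that the orbit of the branch point
can be made to meet every arc of the Julia set. Later Buff, Canela and
Roesch \cite{bcr} gave a second proof of existence, by perturbing
postcritically finite polynomials. Their theorem does not include the
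additional conclusions of \cite{bco}, for which we know only the original
proof.

That proof builds an increasing sequence of abstract finite laminations,
embeds their union in the circle by means of \cite[Theorem 3.3]{bo09}, and
uses one more family of finite laminations to locate the resulting critical
portrait. Here we prove the same theorem without any of these steps. Our
objects are actual angles from the start, so nothing has to be embedded or
located, and the inductive step is the formula \eqref{e:move}. We quote two
results, Theorems~\ref{t:kiwi} and~\ref{t:real}. Both serve the same
purposes in \cite{bco}, and neither concerns wandering branch points.

Several ideas are borrowed. In \cite{bo09,bco} the triangle already
approaches the two critical leaves in turn. Our collapsing triangles are
circle analogues of the admissible polynomials of \cite{bcr}, where one
critical point maps to the other, the latter maps to a repelling fixed
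point, and a perturbation exchanges their roles. From \cite{bco} we also
take the use of the angles $0,\frac14,\frac12,\frac34$, and the idea of
reaching every arc by approximating all pullbacks of the critical leaves.
What we add is the explicit perturbation, the category argument, and a
different proof of non-conjugacy.

\subsection{Statement of the results}

Put $\uc=\mathbb R/\mathbb Z$ and $\si(t)=3t$. Arcs $(s,t)$ are positively
oriented. We identify a chord with its pair of endpoints, and write $X+r$
for the rotation of a set $X\subset\uc$ by $r$. The \emph{images} of $X$
are the sets $\si^j(X)$, $j\ge0$.

An \emph{invariant lamination} is a closed equivalence relation $\sim$ on
$\uc$ such that distinct classes are \emph{unlinked} (their convex hulls in
the closed disk are disjoint) and $\si$ maps every class onto a class. One
also requires $\si$ to act as a positively oriented covering on every
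\emph{gap}, that is, on every class with at least three points. A class is
\emph{critical} if $\si$ is not injective on it. A gap is \emph{wandering}
if its images are pairwise distinct and none is critical.

\subsubsection{Critical portraits}

A chord $\{a,a+\frac13\}$ is called \emph{critical}. A \emph{cubic critical
portrait} $\Ta$ is either a pair of unlinked critical chords or a single
triangle $\{a,a+\frac13,a+\frac23\}$. It cuts the disk into regions, three
of which contain arcs of the circle. Their traces on $\uc$, with the
vertices of $\Ta$ removed, are the three \emph{$\Ta$-unlinked classes}. The
space $\A_3$ of cubic critical portraits has the topology generated by the
sets
\[
\{\Ta : X \text{ lies in one $\Ta$-unlinked class}\},
\qquad X\subset\uc \text{ compact}.
\]
A lamination is \emph{$\Ta$-compatible} if each member of $\Ta$ lies in one
of its classes. We write $\WT_3$ for the set of portraits compatible with
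some invariant lamination that has a wandering gap.

The $j$-th entry of $\itin^+(t)$, respectively $\itin^-(t)$, is the
$\Ta$-unlinked class containing $\si^j(t)+r$, respectively $\si^j(t)-r$,
for small $r>0$. If the orbit of $t$ avoids the vertices of $\Ta$, these
two sequences agree, and we call them the \emph{itinerary} of $t$. The set
$\AP_3$ of portraits with \emph{aperiodic kneading} consists of the
two-chord portraits for which no vertex $t$ has $\itin^+(t)$ or
$\itin^-(t)$ periodic. For $\Ta\in\AP_3$ let $\sim_\Ta$ be the smallest
closed equivalence relation identifying $s$ and $t$ whenever
$\itin^+(s)=\itin^-(t)$.

\begin{thm}[Kiwi \cite{kiwireal,kiwicomb}]\label{t:kiwi}
If $\Ta\in\AP_3$, then $\sim_\Ta$ is a $\Ta$-compatible invariant
lamination, its classes are finite, and $J_\Ta=\uc/{\sim_\Ta}$ is a
non-degenerate dendrite.
\end{thm}

We denote the quotient map by $\pi:\uc\to J_\Ta$, and the map induced by
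$\si$ by $f_\Ta:J_\Ta\to J_\Ta$. A \emph{wandering branch point} of $J_\Ta$
is the projection of a wandering gap.

\subsubsection{Condensity and the main theorem}

A subset of a continuum is \emph{condense} if it meets every non-degenerate
subcontinuum. The next result is used only for claim (3) below.

\begin{thm}[{\cite[Theorem 3.6(1)]{bcodens}}]\label{t:real}
If $\Ta\in\AP_3$ and $f_\Ta$ has a condense orbit, then there is a cubic
polynomial $P$ such that $P|_{J_P}$ is conjugate to $f_\Ta$.
\end{thm}

\begin{rem}
In \cite{bcodens} the conjugacy is stated for any polynomial with connected
Julia set whose finest locally connected monotone model is non-degenerate,
has only points of finite order, and has a condense orbit. Kiwi's theory
provides a cubic polynomial whose finest model is $f_\Ta$; see
\cite[Sections 2.3 and 2.4]{bcodens}. Points of $J_\Ta$ have finite order
because the classes of $\sim_\Ta$ are finite.
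\end{rem}

\begin{mathe}[Blokh, Curry and Oversteegen \cite{bco}]
Every non-empty open set $U\subset\A_3$ contains an uncountable set
$\B\subset\AP_3\cap\WT_3$ with the following properties.
\begin{enumerate}
\item For each $\Ta\in\B$, some wandering branch point of $J_\Ta$ has a
condense orbit.
\item No two of the maps $f_\Ta$, $\Ta\in\B$, are topologically conjugate.
\item For each $\Ta\in\B$, the map $f_\Ta$ is conjugate to a cubic
polynomial restricted to its Julia set.
\end{enumerate}
\end{mathe}

\section{Combinatorial Construction}

We look for a triangle whose images never touch the critical chords. As
approximations we use triangles which lose a vertex at one critical chord
and later fall onto the other. We shall separate the two vertices that
merge first by a very small amount. The triangle then survives the first
chord, and after the second it becomes a short chord, which we arrange to
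be a pullback of the first.

\subsection{Collapsing triangles}

Let $\Omega$ be the set of ordered pairs $\Ta=(\mc,\md)$ of unlinked
critical chords $\mc=\{a,a+\frac13\}$ and $\md=\{b,b+\frac13\}$. In the
coordinates $(a,b)$ it is an open subset of the torus. The unlinked classes
and the critical values are
\begin{gather*}
A=(a,a+\tfrac13),\qquad B=(b,b+\tfrac13),\qquad
M=(a+\tfrac13,b)\cup(b+\tfrac13,a),\\
u=\si(\mc),\qquad v=\si(\md).
\end{gather*}
On each of $A,B,M$ the map $\si$ is injective and preserves circular order,
and every point other than $u,v$ has exactly one preimage in each of them.
A set is \emph{free} if it lies in one of $A,B,M$. We often use the
following evident fact, which we call \emph{stability}.
\begin{quote}
Suppose that a point is at distance more than $\delta$ from $\mc\cup\md$.
If the point and both chords are moved by less than $\delta/2$, then the
point stays in the unlinked class of the same name.
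\end{quote}

Let $w=w_0\dots w_{k-1}$ be a word of length $|w|=k\ge0$ in the letters
$A,B,M$. A point $t$ \emph{follows} $w$ if $\si^j(t)\in w_j$ for all $j<k$.
For $\me\in\{\mc,\md\}$, the \emph{pullback} $\me_w$ is the chord whose
endpoints follow $w$ and are mapped onto $\me$ by $\si^k$. There is at most
one such chord, and there is one for every $w$ if the orbits of $u$ and $v$
avoid $\me$. By stability, if $\me_w$ exists for $\Ta$, then it exists for
all nearby portraits and varies continuously with them.

\begin{defn}\label{d:coll}
A triple of angles $\T$ is a \textbf{collapsing triangle} of
$\Ta\in\Omega$, with \textbf{times} $0\le m<n$ and \textbf{ending on}
$\md$, if
\begin{enumerate}
\item $\si^m(\T)$ consists of $\mc$ and one point of $A\cup M$;
\item $\si^n(\T)=\md$;
\item $\si^j(\T)$ is free for every $j<n$ other than $m$.
\end{enumerate}
Exchanging $(\mc,A)$ with $(\md,B)$ defines collapsing triangles ending on
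$\mc$. In both cases we call $(\Ta,\T)\in\Omega\times(\uc)^3$ a
\textbf{collapsing pair}.
\end{defn}

Suppose that $\T$ ends on $\md$, and name its points $x,y,z$ so that
$\si^m\{x,y\}=\mc$. Then
\begin{equation}\label{e:rel}
\si^n(x)=\si^n(y),\qquad \si^n\{y,z\}=\md,\qquad \si^{n-m}(u)=v.
\end{equation}
To \emph{slide} the pair by $t$ is to replace $\T,\mc,\md$ by $\T+t$,
$\mc+3^mt$, $\md+3^nt$. By stability, a small slide gives a collapsing pair
with the same times. As $t$ runs over an interval, each of $u$ and $v$ runs
over an arc.

\begin{lem}\label{l:start}
Portraits which have a collapsing triangle are dense in $\Omega$.
\end{lem}

\begin{proof}
The portraits in which $a$ has a dense orbit and $b=\si^n(a)$ for some
$n\ge1$ are dense in $\Omega$. Take one of them. The orbit of $a$ is
infinite, so $\si$ is injective on it, and it contains neither $a+\frac13$
nor $b+\frac13$. Hence $\si^j(a)\notin\mc\cup\md$ for $0<j<n$. Moreover
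$u$ and $v$ lie on this orbit, so they never map to $b+\frac13$. We can
therefore pull $b+\frac13$ back $n$ times, to a point $z\in A$ such that
$\{\si^j(a),\si^j(z)\}$ is free for $0<j<n$. Then $\{a,a+\frac13,z\}$ is a
collapsing triangle with times $0<n$.
\end{proof}

\subsection{Short pullbacks}

If the orbit of $t$ avoids $\mc\cup\md$, let $Z_k(t)$ be the set of points
which follow the first $k$ letters of the itinerary of $t$. We call $t$ a
\emph{tip} if, in addition, the diameter of $Z_k(t)$ tends to $0$.

\begin{lem}\label{l:tip}
Let $\Ta\in\Omega$.
\begin{enumerate}
\item If $\si(t)$ is a tip and $t\notin\mc\cup\md$, then $t$ is a tip.
\item If $\mc\cup\md$ avoids $0$ and $\frac12$, then one of the cycles
$\{0\}$, $\{\frac12\}$, $\{\frac14,\frac34\}$ consists of tips for all
portraits near $\Ta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $s\in Z_{k+1}(t)$ and $k$ is large, then $\si(s)=\si(t)+r$ with $r$
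uniformly small. The point $t+r/3$ lies in the same unlinked class as $t$
and $s$, and has the same image as $s$. So $s=t+r/3$.

(2) Suppose that $A$ contains a fixed point $p\in\{0,\frac12\}$. The
inverse branch of $\si$ with values in $A$ acts on $A$ by
$p+r\mapsto p+r/3$, so $p$ is a tip. The same applies to $B$.

Otherwise $\overline A$ and $\overline B$ avoid $0$ and $\frac12$. Being
disjoint arcs of length $\frac13$, they lie in different halves
$(0,\frac12)$ and $(\frac12,1)$, and contain the midpoints of these halves
in their interiors. If $s$ lies in one half and $\si(s)$ in the other, then
$s\in(\frac16,\frac13)\cup(\frac23,\frac56)$. Hence $\si(s)$ is three times
as far from the midpoint of its half as $s$ is from the midpoint of its
own. So $\frac14$ and $\frac34$ are tips.

Each of these alternatives persists under small changes of $\Ta$.
\end{proof}

\begin{lem}\label{l:short}
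Suppose that all pullbacks of $\mc$ exist, and that the orbit of $v$ is
finite and consists of tips. Given a word $w$, let $w(k)$ be the first $k$
letters of the itinerary of $v$ followed by $w$, and put
$\ell_k=\mc_{w(k)}$. Then $\ell_k\to v$. Moreover, there is $\delta>0$ such
that $\si^j(\ell_k)$ is at distance more than $\delta$ from $\mc\cup\md$
for all $k$ and all $j<|w(k)|$.
\end{lem}

\begin{proof}
For $j\le k$ we have $\si^j(\ell_k)\subset Z_{k-j}(\si^j(v))$. In
particular $\ell_k\to v$. The orbit of $v$ is at some distance $2\eta>0$
from $\mc\cup\md$, and there is $k_0$ such that $\si^j(\ell_k)$ is within
$\eta$ of this orbit whenever $k-j\ge k_0$. In the remaining cases
$\si^j(\ell_k)$ is a pullback of $\mc$ along a non-empty word shorter than
$k_0+|w|$. There are finitely many of these, and each is disjoint from
$\mc\cup\md$.
\end{proof}

\subsection{Main perturbation lemma}

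Objects attached to a portrait $\Ta'$ are marked with a prime.

\begin{lem}\label{l:main}
Let $(\Ta,\T)$ be a collapsing pair with times $m<n$, ending on $\md$, and
let $w$ be a word. Arbitrarily close to $(\Ta,\T)$ there is a collapsing
pair $(\Ta',\T')$ with times $n<n'$, ending on $\mc'$, such that $\mc'_w$
exists and is an image of $\T'$. The same holds with the two chords
exchanged.
\end{lem}

\begin{proof}
We first arrange the hypotheses of Lemma~\ref{l:short}. After a small
slide, $\mc\cup\md$ avoids $0$ and $\frac12$. The iterated preimages of the
cycle given by Lemma~\ref{l:tip}(2) are dense. So after another small
slide, $v$ eventually maps to a cycle of tips but is not periodic. Both
chords eventually map to $v$ by \eqref{e:rel}, so the orbit of $v$ avoids
$\mc\cup\md$. By Lemma~\ref{l:tip}(1) this orbit consists of tips. The
point $u$ eventually maps to $v$, so it is not periodic either, and its
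orbit avoids $\mc$. Thus all pullbacks of $\mc$ exist.

Take $\delta$ and $\ell=\ell_k$ from Lemma~\ref{l:short}, with $k$ large,
and put $N=|w(k)|$. Write
\[
\ell=\{\,v+3^{n+1}(h+\e),\ v+3^{n+1}(h-\e)\,\},
\]
where $h$ and $\e\ne0$ are real numbers which tend to $0$ as $k\to\infty$.
The sign of $\e$ is still at our disposal. Let $t$ solve the linear
equation
\begin{equation}\label{e:t}
3^{n+1}(t-h)=3^{m-N}t,
\end{equation}
so that $|t|\le2|h|$. With $x,y,z$ as in \eqref{e:rel}, define $\T'$ and
$\Ta'$ by
\begin{equation}\label{e:move}
\begin{gathered}
x'=x+t+\e,\qquad y'=y+t-\e,\qquad z'=z+t-\e,\\
\mc'=\mc+3^mt,\qquad \md'=\md+3^n(t-\e).
\end{gathered}
\end{equation}
For either sign of $\e$, the pair $(\Ta',\T')$ tends to $(\Ta,\T)$ as
$k\to\infty$. Let us follow the images of $\T'$ for large $k$.

\smallskip
\emph{Times $j<n$ other than $m$.} The set $\si^j(\T')$ is free by
stability.

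\smallskip
\emph{Time $m$.} By stability, $\si^m(z')$ lies in $A'$ or in $M'$,
according as $\si^m(z)$ lies in $A$ or in $M$. The points $\si^m(x')$ and
$\si^m(y')$ are the two endpoints of $\mc'$, pushed by $3^m|\e|$ in
opposite directions. One sign of $\e$ pushes both into $A'$, and the other
pushes both into $M'$. We choose the sign which makes $\si^m(\T')$ free.

\smallskip
\emph{Time $n$.} By \eqref{e:rel} we have $\si^n\{y',z'\}=\md'$. The point
$\si^n(x')=\si^n(y')+2\cdot3^n\e$ is close to an endpoint of $\md'$ and
different from it, so it lies in $B'\cup M'$.

\smallskip
\emph{Later times.} Since $\si^{n+1}(\T)=\{v\}$, equation \eqref{e:t} gives
\[
\si^{n+1}(\T')=\{v+3^{n+1}(t\pm\e)\}=\ell+3^{n+1}(t-h)=\ell+3^{m-N}t.
\]
Hence $\si^{n+1+j}(\T')=\si^j(\ell)+3^{m+j-N}t$ for $0\le j\le N$. For
$j=N$ this is $\mc+3^mt=\mc'$. For $j<N$ it is $\si^j(\ell)$ moved by at
most $3^m|t|$. As $\delta$ does not depend on $k$, we may assume that this
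displacement and those of both chords are less than $\delta/2$. By
stability, $\si^{n+1}(\T')$ is then the pullback of $\mc'$ along $w(k)$.

\smallskip
Thus $\T'$ is a collapsing triangle with times $n<n'=n+1+N$, ending on
$\mc'$, and $\si^{n'-|w|}(\T')=\mc'_w$. The last claim of the lemma holds
by symmetry.
\end{proof}

\section{Realization and Density}

\subsection{Passing to the limit in an open subset of $\A_3$}

Fix a non-empty open set $U\subset\A_3$. Let $V\subset\Omega$ consist of
the portraits which belong to $U$ once the order of the chords is
forgotten. By stability $V$ is open. It is also non-empty: if $U$ contains
a triangle $\{a,a+\frac13,a+\frac23\}$, then it contains the portrait with
coordinates $(a,a+\frac13+r)$ for small $r>0$. Indeed, a compact subset of
one of the three arcs cut out by the triangle is free for this portrait
when $r$ is small.

Let $\X$ be the closure in $V\times(\uc)^3$ of the set of collapsing pairs
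with portrait in $V$. It is non-empty by Lemma~\ref{l:start}, and it is
locally compact, so Baire's theorem applies to it. (It could not be applied
in $\A_3$ itself, where $\WT_3$ is of first category \cite{bcodens}.)

\begin{lem}\label{l:baire}
For every infinite set $Q$ of positive integers there is a pair
$(\Ta,\T)\in\X$ such that:
\begin{enumerate}
\item[(a)] every image of $\T$ is a free set of three points;
\item[(b)] all pullbacks of $\mc$ and $\md$ exist, and each is a limit of
images of $\T$ in the Hausdorff metric;
\item[(c)] the sets $\{\si^j(u):j\in Q\}$ and $\{\si^j(v):j\in Q\}$ are
dense in $\uc$.
\end{enumerate}
\end{lem}

\begin{proof}
We split (a)--(c) into countably many open conditions. By Baire's theorem
it is enough to show that each of them can be met arbitrarily close to any
collapsing pair.

(a) Fix $j$, and require $\si^j(\T)$ to be a free set of three points. This
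holds for every collapsing pair whose first time exceeds $j$, and each
application of Lemma~\ref{l:main} increases the first time.

(b) Fix a word $w$, one of the two chords $\me$, and $i\ge1$. Require that
$\me_w$ exist and be at Hausdorff distance less than $1/i$ from some image
of $\T$. After one or two applications of Lemma~\ref{l:main}, $\me_w$ is
itself an image of $\T$.

(c) Fix an open arc $I$ with rational endpoints, and require that
$\si^j(u)\in I$ for some $j\in Q$. Small slides move $u$ over an arc, and
$\si^j$ maps this arc onto $\uc$ for large $j\in Q$. The same argument
applies to $v$.
\end{proof}

\subsection{The wandering branch point}

We need two remarks about an arbitrary $\Ta\in\AP_3$. Both follow from
Theorem~\ref{t:kiwi} and the unlinkedness of classes.
\begin{enumerate}
\item[(R1)] Every critical class of $\sim_\Ta$ contains $\mc$ or $\md$.
Indeed, any other class is unlinked with both chords, hence free, and $\si$
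is injective on it.
\item[(R2)] If $s\ne t$ and $s\sim_\Ta t$, then the closed sets
$\pi([s,t])$ and $\pi([t,s])$ cover $J_\Ta$ and meet only in $\pi(s)$.
\end{enumerate}

\begin{lem}\label{l:wander}
If $(\Ta,\T)$ satisfies \textup{(a)--(c)}, then $\Ta\in\AP_3\cap\WT_3$, and
$\pi(\T)$ is a wandering branch point of $J_\Ta$ with a condense orbit.
\end{lem}

\begin{proof}
The points following a given word $w$ form an open set, which contains
$\mc_w$. By (c), the orbit of every vertex of $\Ta$ visits this set. So the
one-sided itineraries of the vertices contain all words and are not
periodic. Thus $\Ta\in\AP_3$. By (a) the three points of $\T$ have the same
itinerary, so they lie in one class $\mg$ of $\sim_\Ta$, which is finite.

\smallskip
\emph{The gap $\mg$ is wandering.} By (a) and (b), the chord $\mc$ is a
limit of images of $\T$ without being one of them. So $\T$ has infinitely
many images, and the images of the finite set $\mg$ are pairwise distinct.

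An image of $\T$ close to $\mc$ contains points $a+\alpha$ and
$a+\frac13+\beta$ with $\alpha,\beta$ small. Since this image is free,
$\alpha\beta<0$. Hence there are equivalent points $u+3\alpha$ and
$u+3\beta$ on opposite sides of $u$ and arbitrarily close to it. The class
of $u$ is finite, so it misses them once they are close enough, and by
unlinkedness it lies in the short arc between them. Therefore this class is
$\{u\}$. Likewise $\{v\}$ is a class. By (R1) every critical class now maps
to a single point, and by (a) no image of $\mg$ does so. Thus $\mg$ is
wandering and $\Ta\in\WT_3$.

The three closed arcs into which $\T$ cuts $\uc$ have non-degenerate
projections, which by (R2) meet pairwise only in $\xi=\pi(\mg)$. So
$J_\Ta\sm\{\xi\}$ does have at least three components.

\smallskip
\emph{The orbit of $\xi$ is condense.} Let $K\subset J_\Ta$ be a
non-degenerate continuum. It is uncountable, so there are angles $p,q$
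whose orbits avoid $\mc\cup\md$ and which project to distinct points of
$K$. Their itineraries differ. Let $w$ be their longest common initial
word, and put $k=|w|$. One of the critical chords, $\me$, separates
$\si^k(p)$ from $\si^k(q)$. On the set of points following $w$, the map
$\si^k$ is injective and preserves circular order. Hence $\me_w$ separates
$p$ from $q$. By (b), so do two points $s,t$ of some image $\si^j(\T)$.
Then $K$ meets both $\pi([s,t])$ and $\pi([t,s])$. Since $K$ is connected,
(R2) shows that it contains $\pi(s)=f_\Ta^j(\xi)$.
\end{proof}

\begin{proof}[Proof of the Main theorem]
Let $\G$ be the set of all $\Ta\in U\cap\AP_3\cap\WT_3$ for which $J_\Ta$
has a wandering branch point with a condense orbit. Let $\B\subset\G$
contain exactly one portrait for each conjugacy class of the maps $f_\Ta$,
$\Ta\in\G$. Then (1) and (2) hold by definition, and (3) holds by
Theorem~\ref{t:real}. It remains to show that $\B$ is uncountable.

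For $\Ta\in\AP_3$, let $E_\Ta$ be the set of points of $J_\Ta$ with fewer
than three $f_\Ta$-preimages. Conjugacies respect these sets. Since $\si$
maps classes onto classes, $f_\Ta^{-1}(\pi(t))=\pi(\si^{-1}(t))$. So
$\pi(t)\in E_\Ta$ exactly when two preimages of $t$ are equivalent, and
(R1) gives $E_\Ta=\{\pi(u),\pi(v)\}$.

Suppose that $\B$ is at most countable. By compactness and a diagonal
argument, there is an infinite set $Q$ of positive integers such that the
sequence $(f_\Ta^j(\zeta))_{j\in Q}$ converges for every $\Ta\in\B$ and
every $\zeta\in E_\Ta$. Apply Lemma~\ref{l:baire} to $Q$, and call the
resulting portrait $\Ta^*$. By Lemma~\ref{l:wander}, $\Ta^*\in\G$. By (c),
for $\zeta\in E_{\Ta^*}$ the sequence $(f_{\Ta^*}^j(\zeta))_{j\in Q}$ is
dense in the non-degenerate continuum $J_{\Ta^*}$, so it does not converge.
Hence $f_{\Ta^*}$ is not conjugate to any $f_\Ta$ with $\Ta\in\B$. This
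contradicts the choice of $\B$.
\end{proof}

\end{document}
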